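\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\td}{\mathfrak{t}^*}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Loc}{\operatorname{Loc}}
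\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\im}{\operatorname{im}}

\title[A decomposition theorem for restrictions]
{Restriction to reductive subalgebras and a decomposition theorem for holonomic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The restriction of a simple module over a reductive Lie algebra $\g$ to a reductive subalgebra $\kk$ need not be completely reducible, and may have no simple submodule. We prove a decomposition theorem which holds for every connected reductive subgroup and every simple holonomic module, with no discreteness or admissibility assumption. At each generic point of its support over the center of $\U(\kk)$, the module has a monodromy filtration whose layers are semisimple under $\U(\kk)$ and its commutant. As a consequence, a discretely decomposable restriction is completely reducible exactly when the Casimir element of $\kk$ is diagonalizable, and its Loewy length is at most one more than the number of roots of $\kk$.
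\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a reductive subalgebra of a complex reductive Lie algebra $\g$, and let $M$ be a simple $\g$-module. If $M$ is finite dimensional, it is semisimple under the joint action of $\U(\kk)$ and of the commutant $\U(\g)^{\kk}$. Howe's theory of dual pairs \cite{Ho} shows that this can remain true in infinite dimension. In general it fails, for two reasons. The center $Z$ of $\U(\kk)$ may have no eigenvector in $M$, which is the algebraic form of continuous spectrum. And when $M$ is a union of $\kk$-modules of finite length, its constituents may be glued by non split extensions.

With dual pairs in mind, Tomasini \cite{To} asked which simple weight modules restrict to a Levi subalgebra $\lv$ as a direct sum of simple highest weight modules. This is his Problem $\mathcal P(\lv)$. We study the general question behind it.

\medskip
{\bf Problem:} What is the obstruction to the complete reducibility of a restriction, and how far from completely reducible can a restriction be?
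\medskip

Several partial answers are known. A discretely decomposable restriction of a unitary module is completely reducible \cite[Lemma 1.3]{Ko98}. Kobayashi \cite{Ko12} and Kitagawa \cite{Ki3} treat induced modules under genericity or positivity conditions, and Mudrov \cite{Mu} gives a criterion for tensor products of highest weight modules in terms of contravariant forms. For general restrictions, Kitagawa proved finite length results for the action of the commutant \cite{Ki1}, and showed that the support of $M$ over $Z$ is made of affine subspaces \cite{Ki2}.

We answer the question for all simple \emph{holonomic} modules. This class contains the simple weight modules and the simple Harish-Chandra modules. Let $d$ be the number of positive roots of $\kk$, and let $\p$ be an associated prime of the $Z$-module $M$. Our main result (Theorem \ref{main}) is that $M_\p$ has a monodromy filtration with at most $2d+1$ layers, each of them semisimple over $(\U(\kk)\U(\g)^{\kk})_\p$. In particular, $M_\p$ is semisimple if and only if $\p M_\p=0$. So the only obstruction lies in the action of the center. If the restriction is discrete, then $M$ is the direct sum of the $M_\p$, and the filtration is that of the nilpotent part of the Casimir element.

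The subalgebra need not be a Levi or a symmetric subalgebra, and multiplicities may be infinite. Thus the theorem applies to every reductive dual pair. It also gives a necessary and sufficient condition in Problem $\mathcal P(\lv)$, in the form of a criterion and not of a list of parameters. One should not expect an elementary proof. Indeed, the case $\g=\kk\oplus\kk$ contains the semisimplicity statement on wall crossing which Vogan showed to be equivalent to the Kazhdan--Lusztig conjecture \cite{Vo}.

Our method is to spread $M$ to a $D$-module on the group $K$ of $\kk$, and to degenerate $K$ in a direction determined by the infinitesimal character under study. The Casimir element then becomes the logarithm of the monodromy, and we apply Kashiwara's conjecture, proved by Mochizuki \cite{Mo}. The continuous case is reduced to the discrete one by a descent argument.

Several ingredients come from earlier work. The use of monodromy filtrations goes back to Beilinson and Bernstein \cite{BB93}. Specialization and nearby cycles were related to wall crossing in \cite{BeGi} and to Jacquet functors in \cite{ENV}. The degeneration of $K$ is Vinberg's. Its relation with localization on flag varieties is due to Bezrukavnikov, Finkelberg and Ostrik \cite{BFO} and to Ben-Zvi and Ganev \cite{BZG}, and Proposition \ref{psi} is a variant of their results. Modules over the commutant are obtained by taking invariants, as in \cite{Ki1,Ki3}.

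Section 2 collects the results that we quote. Section 3 studies the action of $Z$ on $D$-modules on $K$. In section 4 we state and prove the decomposition theorem, and section 5 contains its consequences. The appendix points out a gap in the classification of \cite{To}, which we do not use.

\medskip
{\bf Conventions:} $G$ is a connected complex reductive group and $K$ is a connected reductive subgroup, with Lie algebras $\g$ and $\kk$. We fix a maximal torus of $K$, with Lie algebra $\mathfrak t$, character lattice $\Lambda$ and Weyl group $W$. We fix $d$ positive roots, with half sum $\rho$. The simple $K$-module of highest weight $\kappa$ is $E_\kappa$. We identify $Z$ with $\C[\td]^W$ so that $E_\kappa$ has infinitesimal character $\kappa+\rho$, and $\m_\lambda$ is the maximal ideal attached to $\lambda\in\td$. The trace form of a faithful representation of $K$ is denoted by $(\ ,\ )$ and its Casimir element by $C$, so that $C(\lambda)=(\lambda,\lambda)-(\rho,\rho)$. Finally we put
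$$A=\U(\kk)\,\U(\g)^K\subset\U(\g).$$
The algebra $Z$ is central in $A$.

\section{Holonomic modules}

\subsection{Definition and examples}

Let $X$ be the flag variety of $G$. Let $\cD$ be a sheaf of twisted differential operators on $X$ with dominant parameter. By \cite{BB81}, the functor $\Gamma=\Gamma(X,-)$ is exact on quasi-coherent $\cD$-modules, and $\Gamma(\cD\otimes_{\U(\g)}M)=M$ for each $\g$-module $M$ with the corresponding infinitesimal character.

\begin{defi}
A simple $\g$-module is \emph{holonomic} if it is isomorphic to $\Gamma(\mathcal M)$ for a simple holonomic module $\mathcal M$ over such a sheaf $\cD$.
\end{defi}

We do not require regular singularities. Simple Harish-Chandra modules are holonomic by \cite{BB81}. As in \cite{To}, a \emph{weight module} is a finitely generated module on which a Cartan subalgebra $\h$ of $\g$ acts diagonally, with finite dimensional weight spaces. We recall the proof of the following known fact.

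\begin{lemm}\label{weight}
A simple weight module $M$ is holonomic.
\end{lemm}
\begin{proof}
Choose an $\h$-stable good filtration. The weight spaces of $\gr M$ are finite dimensional. So every homogeneous $\h$-invariant of positive degree in $S(\g)$ acts locally nilpotently on $\gr M$. By the Hilbert--Mumford criterion, the associated variety of $M$ lies in the union of the nilradicals of the Borel subalgebras containing $\h$. The inverse image in $T^*X$ of such a nilradical is the union of the conormal bundles of the Schubert cells. Hence $\cD\otimes_{\U(\g)}M$ is holonomic. One of its composition factors has $M$ as its space of sections.
\end{proof}

\subsection{Nearby cycles}\label{ssec:nearby}

The \emph{monodromy filtration} of a nilpotent endomorphism $N$ is
\begin{equation}\label{mono}
\cW_k=\sum_{i,j\geq0,\ i-j=k}\ker N^{i+1}\cap\im N^j .
\end{equation}
We call the quotients $\cW_k/\cW_{k-1}$ its \emph{layers}. The map $N^k$ identifies the layers of indices $k$ and $-k$. If $N^{d+1}=0$, only those with $|k|\leq d$ can be non zero.

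Let $t$ be a smooth function on a smooth algebraic variety. Let $V^0D$ be the sheaf of algebras generated by the functions and by the vector fields tangent to $\{t=0\}$. Fix a $\Q$-linear map $q:\C\to\Q$ with $q(1)=1$. A holonomic module on which $t$ is invertible has a unique \emph{Kashiwara--Malgrange filtration} \cite{Ka}. This is an exhaustive decreasing filtration $V^s$, indexed by $\frac1e\Z$ for some $e$, with the following properties:
\begin{itemize}
\item each $V^s$ is a coherent $V^0D$-module, and $tV^s=V^{s+1}$;
\item $t\partial_t$ acts on $\gr^s_V$ with a minimal polynomial whose roots $a$ satisfy $q(a)=s$.
\end{itemize}
The module of \emph{nearby cycles} is $\bigoplus_{0\leq s<1}\gr_V^s$. It is a holonomic module on $\{t=0\}$, and the nilpotent part of $t\partial_t$ is an endomorphism of it. The map $q$ only serves to choose representatives of $\C/\Z$, and the result does not depend on it.

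\begin{theo}[Mochizuki {\cite[Theorems 19.4.1 and 19.4.2]{Mo}}]\label{mochi}
Let a semisimple algebraic holonomic module be given on $\{t\neq0\}$. On its nearby cycles, the monodromy filtration of the nilpotent part of $t\partial_t$ has semisimple layers.
\end{theo}

We shall use this on a product with $X$, for modules twisted along $X$. This case reduces to the untwisted one by pulling back to the basic affine space of $G$.

\subsection{Projective functors}

Call $\lambda\in\td$ \emph{integrally dominant} if no positive coroot takes a negative integer value on it. Consider the category of all $\kk$-modules with generalized infinitesimal character $\lambda$. A \emph{projective functor} on this category is a direct summand of a functor $E\otimes-$, where $E$ is a finite dimensional $K$-module.

\begin{theo}[Bernstein, Gelfand {\cite[Theorems 3.3 and 4.1]{BG}}]\label{bg}
Let $\lambda$ be integrally dominant.
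\begin{enumerate}
\item A projective functor is determined up to isomorphism by the character of its value on the Verma module of highest weight $\lambda-\rho$.
\item If $\lambda'\in\lambda+\Lambda$ is integrally dominant and has the same stabilizer in $W$ as $\lambda$, the translation functor from $\lambda$ to $\lambda'$ is an equivalence.
\end{enumerate}
\end{theo}

\section{Differential operators on the subgroup}

\subsection{General setting}

Let $O=\C[K]=\bigoplus_\kappa O_\kappa$, where $O_\kappa$ is the space of matrix coefficients of $E_\kappa$. Let $D$ be the algebra of differential operators on $K$. Left and right translations give commuting homomorphisms $\ell,r:\U(\kk)\to D$. We denote by $B$ the algebra generated by their images. We have $D=O\otimes\ell(\U(\kk))$. We embed $Z$ in $D$ by $r$. The embedding by $\ell$ differs from this one by the antipode, which fixes $C$.

In this section and in sections \ref{ssec:disc} and \ref{ssec:gen}, the parameter of $\cD$ is arbitrary, and a \emph{module} is a quasi-coherent $D_K\boxtimes\cD$-module on $K\times X$. We view it as a sheaf $F$ of $D\otimes\cD$-modules on $X$. The variety $X$ plays a passive role and we leave it out of the notation. An \emph{element} of $F$ is a section over an affine open subset of $X$. All subobjects, in particular $B$-submodules, are understood to be quasi-coherent and $\cD$-stable.

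Put $\widehat W=W\ltimes\Lambda$. For $\lambda\in\td$, let $W_\lambda$ be its stabilizer in $W$, and set
$$W'_\lambda=\{w\in W: w\lambda-\lambda\in\Lambda\}.$$
Write the points near $\lambda$ as $\lambda+x$. The completion of $Z$ at $\m_\lambda$ is then $\C[[x]]^{W_\lambda}$.

\begin{defi}
We denote by $J_\lambda$ the $\m_\lambda$-primary ideal of $Z$ whose completion is generated by the $W'_\lambda$-invariant polynomials in $x$ without constant term.
\end{defi}

This ideal depends only on $W\lambda$. The coinvariant algebra of $W$ vanishes in degrees greater than $d$. So $J_\lambda$ contains every element of $Z$ which vanishes to order $d+1$ at $\lambda$. In particular $\m_\lambda^{d+1}\subset J_\lambda$.

\subsection{First properties}

The first part of the next lemma is a form of Kostant's theorem \cite{Kos}. The second part says that functions on $\td/\widehat W$ commute with tensor products, an idea found in \cite{So,BZGu}.

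\begin{lemm}\label{corr}
Let $E$ be a finite dimensional $K$-module with set of weights $\Pi$. Let $\Sigma\subset(\td/W)^2$ be the image of $\{(\lambda+\mu,\lambda):\lambda\in\td,\ \mu\in\Pi\}$, and let $Q$ be its reduced coordinate ring.
\begin{enumerate}
\item If $f$ is a coefficient of $E$, the map $Z\otimes Z\to D$, $z'\otimes z\mapsto z'fz$, factors through $Q$.
\item The ideals $J_{\lambda'}\otimes1$ and $1\otimes J_\lambda$ generate the same ideal in the local ring of $\Sigma$ at a point $(\lambda',\lambda)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The algebra $D$ acts faithfully on $O$, the algebra $Z$ acts on $O_\kappa$ by the character $\kappa+\rho$, and $fO_\kappa\subset\sum_{\mu\in\Pi}O_{\kappa+\mu}$. This gives (1).

For (2), choose representatives with $\lambda'-\lambda\in\Lambda$. Then $W'_{\lambda'}=W'_\lambda$. Let $P$ be a polynomial invariant under this group. The formula $\varphi(g(\lambda+x))=P(x)$, for $g\in\widehat W$ and small $x$, defines a $\widehat W$-invariant holomorphic function near the discrete set $\widehat W\lambda$. Its germs at $\lambda$ and at $\lambda'$ are both given by $P$. The function $\varphi\otimes1-1\otimes\varphi$ vanishes on $\Sigma$ near $(\lambda',\lambda)$. As $\Sigma$ is reduced, it is zero in the completed local ring. So the two ideals have the same completion, and are equal.
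\end{proof}

\begin{lemm}\label{support}
Let $F$ be a simple module. There is an irreducible closed subvariety $Y\subset\td$ with the following properties, where $\p_g\subset Z$ is the ideal of the image of $gY$, for $g\in\widehat W$.
\begin{enumerate}
\item Each element of $F$ is killed by $\rr^{d+1}$, for some finite intersection $\rr$ of ideals $\p_g$. Each associated prime of $F$ is one of the $\p_g$.
\item If $Y$ is a point, then $F$ is the direct sum of its generalized eigenspaces $F_\lambda$ under $Z$, and $J_\lambda F_\lambda=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose an associated prime $\p$ with $\dim Z/\p$ minimal. Let $Y$ be an irreducible component of its zero set in $\td$. The elements killed by $\p$ form a non zero $B$-submodule $F^0$, so $F=OF^0$. It is enough to consider an element $fv$, where $v\in F^0$ and $f$ is as in Lemma \ref{corr}. It lies in $ZfZv$, which is a quotient of $Q'=Q/Q\p$.

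Let $\lambda\in Y$. By Lemma \ref{corr}, the local factor of $Q/Q\m_\lambda$ at $(\lambda',\lambda)$ is killed on the left by $J_{\lambda'}$. This proves (2). It also shows that $\rr^{d+1}Q'\subset Q'\m_\lambda$ for all $\lambda\in Y$, where $\rr$ is the ideal of the image of $Y+\Pi$. By generic freeness, $\rr^{d+1}Q'$ is a torsion right $Z/\p$-module. Since $Q$ is finite over both copies of $Z$, its support as a left module has dimension less than $\dim Y$. By the choice of $\p$, its image in $F$ is zero. Finally, an associated prime contains some $\p_g$, and is equal to it by minimality of the dimension.
\end{proof}

\subsection{Fibres}

Let $\Omega\subset\td$ be stable under $\widehat W$. For a module $F$, put
$$F(\lambda)=F/J_\lambda F,\qquad F(\Omega)=\bigoplus_{\lambda\in\Omega/W}F(\lambda).$$

\begin{lemm}\label{fibre}
The product $\prod_{\lambda\in\Omega/W}F(\lambda)$ carries a canonical action of $D\otimes\cD$ for which the natural map $\iota:F\to\prod F(\lambda)$ is linear, and $F(\Omega)$ is stable. If $F$ is holonomic, then $F(\Omega)$ is a union of holonomic submodules.
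\end{lemm}
\begin{proof}
Keep the notation of Lemma \ref{corr}, and let $\lambda'\in\Omega$. The right $Z$-module $Q/J_{\lambda'}Q$ is killed by $I=\bigcap_{\lambda\in\lambda'-\Pi}J_\lambda$. Hence $fIF\subset J_{\lambda'}F$. So $D$ acts continuously for the topology defined by the finite intersections of the $J_\lambda F$. It therefore acts on the completion, which is $\prod F(\lambda)$. The $\lambda'$-component of $fy$ depends only on the components of $y$ at $\lambda'-\Pi$, and $B\otimes\cD$ acts componentwise. Thus $F(\Omega)$ is stable.

Assume that $F$ is holonomic. We work over an affine open set $X_0$ on which $\cD$ is untwisted. A finitely generated $D\otimes\cD(X_0)$-module is holonomic if and only if its Gelfand--Kirillov dimension is at most $\dim(K\times X)$; see \cite[Chapter 15]{MR}. Take $E$ faithful, self-dual and containing the trivial module. Let $\mathcal E$ be the span of its coefficients, of $\ell(\kk)$, of $r(\kk)$ and of finitely many generators of $\cD(X_0)$. Write $n\Pi$ for the sum of $n$ copies of $\Pi$.

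Let $y\in F(\lambda)$ be the class of $v\in F$. In a basis of $\Lambda$, each coordinate takes $O(n)$ values on the finite set $W(\lambda+2n\Pi)$. So there is a polynomial of degree $O(n)$ which, to order $d+1$, equals $1/|W_\lambda|$ at $\lambda$ and vanishes at the other points of this set. Let $z_n\in Z$ be the sum of its $W$-transforms. Then $y$ and $\iota(z_nv)$ have the same components on $\lambda+2n\Pi$. For $u\in\mathcal E^n$, the vector $uy$ is supported on $\lambda+n\Pi$, and agrees there with $\iota(uz_nv)$. Therefore
$$\dim\mathcal E^ny\leq\dim\mathcal E^nz_nv\leq\dim\mathcal E^{cn}v$$
for a constant $c$. So $y$ generates a holonomic module.
\end{proof}

\section{The decomposition theorem}

We can now state the main result.

\begin{theo}\label{main}
Let $M$ be a simple holonomic $\g$-module, and let $\p$ be an associated prime of the $Z$-module $M$.
\begin{enumerate}
\item All the associated primes of $M$ have the same dimension, $M$ embeds in the direct sum of its localizations at these primes, and $\p^{d+1}M_\p=0$.
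\item There is an element $N\in\p Z_\p$ whose monodromy filtration on $M_\p$ has layers which are semisimple $A_\p$-modules. In particular, the Loewy length of $M_\p$ is at most $2d+1$, and $M_\p$ is semisimple if and only if $\p M_\p=0$.
\item If $\p=\m_\lambda$ is maximal, one can take $N=C-C(\lambda)$. In this case $M$ is the direct sum of its generalized eigenspaces under $Z$, and each of them has finite length over $A$.
\end{enumerate}
\end{theo}

We shall deduce it from the corresponding statement on $K\times X$.

\begin{theo}\label{mainD}
Let $F$ be a simple holonomic module on $K\times X$, and let $\p\subset Z$ be an associated prime of $F$. There is an element $N\in\p Z_\p$ whose monodromy filtration on $F_\p$ has layers which are semisimple $B_\p$-modules. If $\p=\m_\lambda$, one can take $N=C-C(\lambda)$, and $F_\p=F_\lambda$ has finite length.
\end{theo}

\subsection{The discrete case}\label{ssec:disc}

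In this part $\p=\m_{\lambda_0}$. By Lemma \ref{support}, we have $F=\bigoplus F_\lambda$, where $\lambda$ runs over $\widehat W\lambda_0/W$.

\subsubsection{Choice of a direction}

Choose the map $q$ of section \ref{ssec:nearby} so that it kills none of the non zero numbers $(\lambda_0,\alpha)$, for $\alpha$ a root of $K$. This is possible because an affine space over $\Q$ is not a finite union of proper affine subspaces. Extend $q$ to a $W$-equivariant map $\td=\Lambda\otimes\C\to\Lambda\otimes\Q$. Replacing $\lambda_0$ by a conjugate, we assume that $q(\lambda_0)$ is dominant. Let $\gamma$ be a cocharacter such that
\begin{equation}\label{gamma}
\langle x,\gamma\rangle=c\,(x,q(\lambda_0))\quad\text{for all }x\in\td,\qquad\text{with }c>0.
\end{equation}
Let $L$ be the centralizer of $\gamma$ in $K$, and let $U^\pm$ be the unipotent radicals of the two associated parabolic subgroups. Let $\nu$ be the sum of the roots of $U^+$. It is a character of $L$ and a dominant weight. Put
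$$m=\langle\nu,\gamma\rangle,\qquad\lambda_j=\lambda_0+j\nu\quad(j\geq0).$$
The weights $\nu$, $\lambda_j$ and $q(\lambda_j)$ all have the Weyl group $W_L$ of $L$ as stabilizer, and the $\lambda_j$ are integrally dominant. We define the \emph{height} of $\lambda\in\td$ by
$$|\lambda|=\max_{w\in W}\langle q(w\lambda)-\rho,\gamma\rangle .$$
For every weight $\mu$ of $E_\kappa$ we have $|\lambda+\mu|\leq|\lambda|+\langle\kappa,\gamma\rangle$.

\begin{lemm}\label{height}
The maximum defining $|\lambda_i|$ is attained exactly on $W_L$, and so is the maximum of $\langle w\nu,\gamma\rangle$. Let $\langle\kappa,\gamma\rangle=jm$, and let $\mu$ be a weight of $E_\kappa$. Then $\mu=j\nu$ in each of the following cases:
\begin{enumerate}
\item $\lambda_i+\mu\in W\lambda_{i+j}$;
\item $\kappa=j\nu$ and $|\lambda_i+\mu|=|\lambda_i|+jm$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\eta$ be rational, dominant and fixed by $W_L$. Let $\eta'$ be a point of the convex hull of $W\eta$ with $\langle\eta',\gamma\rangle=\langle\eta,\gamma\rangle$. Then $\eta-\eta'$ is a combination of roots of $L$, so it is orthogonal to $\eta$. Since $\eta'$ is not longer than $\eta$, we get $\eta'=\eta$. This proves the first assertion.

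In case (1), take $w$ with $w(\lambda_i+\mu)=\lambda_{i+j}$. In case (2), take $w$ realizing $|\lambda_i+\mu|$. In both cases
$$\langle q(w\lambda_i)-\rho,\gamma\rangle+\langle w\mu,\gamma\rangle=|\lambda_i|+jm .$$
This forces $w\in W_L$ and $\langle\mu,\gamma\rangle=jm$. In case (1) we get $\lambda_i+\mu=\lambda_{i+j}$. In case (2) we apply the first paragraph to $\eta=j\nu$.
\end{proof}

Put
$$O_{\leq n}=\bigoplus_{\langle\kappa,\gamma\rangle\leq n}O_\kappa,\qquad F_{\leq s}=\bigoplus_{|\lambda|\leq s}F_\lambda .$$
The heights which occur in $F$ have a common denominator. By Lemma \ref{corr}, $F$ is a filtered $O$-module. We identify $\gr O$ with $O$ and $\gr F$ with $F$ as $B$-modules, and we denote the graded product by $*$. By Lemma \ref{height}(2), if $f\in O_{j\nu}$ and $v\in F_{\lambda_i}$, then $f*v$ is the component of $fv$ in $F_{\lambda_{i+j}}$. In the same way $O_{i\nu}*O_{j\nu}=O_{(i+j)\nu}$.

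\subsubsection{Translation}

For a $B$-submodule $S\subset F_{\lambda_0}$, put $S_j=O_{j\nu}*S$. It is a $B$-submodule of $F_{\lambda_j}$.

\begin{lemm}\label{transl}\hfill
\begin{enumerate}
\item The map $S\mapsto S_j$ is an isomorphism between the lattices of $B$-submodules of $F_{\lambda_0}$ and of $F_{\lambda_j}$. In particular, $v\in F_{\lambda_0}$ lies in $S$ as soon as $O_{j\nu}*v\subset S_j$.
\item If $\langle\kappa,\gamma\rangle=jm$, the component of $O_\kappa S$ in $F_{\lambda_j}$ is contained in $S_j$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Let $E=E_{j\nu}$. The representation $K\to GL(E)$ is an invertible element of $\operatorname{End}(E)\otimes O$, so it defines a bijection $a:E\otimes F\to E\otimes F$. On the source, let $r$ act diagonally and $\ell$ act on $F$ alone. On the target, let $\ell$ act diagonally and $r$ act on $F$ alone. Then $a$ commutes with both actions. Take the part on which $r$ has generalized infinitesimal character $\lambda_j$ and $\ell$ has the same one as on $F_{\lambda_0}$. We get an isomorphism
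$$a:T^rF_{\lambda_0}\longrightarrow T^\ell F_{\lambda_j}.$$
Here $T^r$ is the translation from $\lambda_0$ to $\lambda_j$ for $r$, and $T^\ell$ is the translation from $-\lambda_j$ to $-\lambda_0$ for $\ell$. Both are equivalences by Theorem \ref{bg}. So the relation $a(T^rS)=T^\ell S'$ defines a lattice isomorphism $S\mapsto S'$.

If $T^\ell S'\subset E\otimes S''$ for a submodule $S''\subset S'$, then $T^\ell S''=T^\ell S'$, and $S''=S'$. Hence $S'$ is spanned by the coordinates, in a basis of $E$, of the elements of $a(T^rS)$. Now $a(T^rS)$ is the projection of $a(E\otimes S)$ to $E\otimes F_{\lambda_j}$. Thus $S'=S_j$.

(2) Write $\U=\U(\kk)$, embedded in $D$ by $r$, and $J=J_{\lambda_0}$. Consider the projective functor which tensors with $E_\kappa$ and then projects to $\lambda_j$. By Lemma \ref{height}(1) and Theorem \ref{bg}(1), it is a direct sum of copies of the translation functor from $\lambda_0$ to $\lambda_j$. Evaluate it on $\U/\U J$. We find that the left $\lambda_j$-component $P$ of the bimodule $E_\kappa\otimes\U/\U J$ is a sum of quotients of $E_{j\nu}\otimes\U$. So $P$ is generated, as a right module, by its isotypic component of type $E_{j\nu}$ for the adjoint action.

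Each linear form on $E_\kappa$ gives, by taking coefficients, a morphism of bimodules $E_\kappa\otimes\U/\U J\to D/DJ$. In $D=O\otimes\ell(\U(\kk))$, the isotypic component of type $E_{j\nu}$ for the adjoint action of $r(\kk)$ is $O_{j\nu}\otimes\ell(\U(\kk))$. Therefore the image of $P$ lies in the image of $O_{j\nu}B$. Since $JS=0$, we may apply this to $S$. We see that the $\lambda_j$-component of $O_\kappa S$ lies in $O_{j\nu}S\cap F_{\lambda_j}=S_j$.
\end{proof}

\subsubsection{The degeneration}

Let $\Delta\in O_\nu$ be the coefficient such that $\Delta(u^-lu^+)=\nu(l)$. Its non vanishing locus is the big cell $K_\Delta=U^-\times L\times U^+$. We grade the functions and the differential operators on $K_\Delta$ by the action $l\mapsto\gamma(s)l$ of $\C^*$. Let $\theta$ be the corresponding Euler field.

Let $Z_L$ be the center of the enveloping algebra of $L$, acting on the factor $L$ by right translations. We identify it with $\C[\td]^{W_L}$ so that the $L$-module of highest weight $\kappa$ has parameter $\kappa+\rho$. Then the Harish-Chandra homomorphism $Z\to Z_L$ is the inclusion, and $\theta\in Z_L$ is the function $\mu\mapsto\langle\mu-\rho,\gamma\rangle$.

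\begin{lemm}\label{local}\hfill
\begin{enumerate}
\item The fields $\ell(\xi)$ and $r(\xi)$, for $\xi\in\kk$, have degree at most $0$. Their parts of degree $0$ span the tangent bundle of $K_\Delta$. The part of degree $0$ of $z\in Z$ is its image in $Z_L$.
\item A function in $O$ has degree at most $n$ if and only if it lies in $O_{\leq n}$.
\end{enumerate}
\end{lemm}
\begin{proof}
At the point $u^-lu^+$, the field $r(\xi)$ inserts $\Ad(u^+)\xi=\xi_-+\xi_0+\xi_+$ between $l$ and $u^+$. The terms $\xi_0$ and $\xi_+$ move $l$ and $u^+$, and have degree $0$. The term $\xi_-$ moves $u^-$ by $\Ad(l)\xi_-$, and has negative degree. So the part of degree $0$ of $r(\xi)$ is the action of $\xi$ on the open subset $LU^+$ of $U^-\backslash K$. There $Z$ acts through the Harish-Chandra homomorphism. Likewise, the part of degree $0$ of $\ell(\xi)$ is the action on $U^-L\subset K/U^+$. This proves (1).

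By (1), the functions of degree at most $n$ form a $B$-submodule of $O$, hence a sum of spaces $O_\kappa$. The highest weight coefficient in $O_\kappa$ is homogeneous of degree $\langle\kappa,\gamma\rangle$. This proves (2).
\end{proof}

Let $R=\bigoplus_{n\in\Z}O_{\leq n}t^n$. Choose finitely many $K\times K$-translates $\Delta'$ of $\Delta$ which span $O_\nu$. Let $\cK\subset\operatorname{Spec}R$ be the union of the open sets $\{\Delta't^m\neq0\}$. By Lemma \ref{local}(2), the chart attached to $\Delta$ is $K_\Delta\times\mathbb A^1$. The functions on its first factor are spanned by the $ft^n$, with $f\in\C[K_\Delta]$ homogeneous of degree $n$. Whatever we prove on this chart holds on the others, by translation.

So $t:\cK\to\mathbb A^1$ is smooth, and its restriction to $\{t\neq0\}$ is $K\times\C^*$. Its special fibre $H$ is an open subset of $\operatorname{Spec}\gr O$, covered by charts $H_{\Delta'}$. By Lemma \ref{local}(1), the functions and $B$ generate the differential operators along the fibres of $t$.

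Let $\Psi$ be the sheaf on $H$ associated with the $\gr O$-module $\gr F$. It is a $D_H$-module. Its sections over $H_\Delta$ are
$$\Psi_\Delta=(\gr F)[\Delta^{-1}]=\gr(F[\Delta^{-1}]).$$
For $v\in\gr F$, we denote by $\bar v$ the corresponding section of $\Psi$.

\begin{lemm}\label{expo}
The algebra $Z_L$ acts locally finitely on $\Psi_\Delta$. If $v\in F_\lambda$, the parameters $\mu$ which occur in $\bar v$ satisfy $\mu\in W\lambda$ and $\langle q(\mu)-\rho,\gamma\rangle=|\lambda|$. The generalized eigenspace of parameter $\lambda_0$ is
$$(\Psi_\Delta)_{\lambda_0}=\bigcup_j\Delta^{-j}\,\overline{F_{\lambda_j}} .$$
\end{lemm}
\begin{proof}
The algebra $Z_L$ is finite over $Z$. So $Z_L\bar v$ is finite dimensional, with parameters in $W\lambda$. Multiplication by $\Delta$ is bijective and shifts the parameters by $\nu$. This gives local finiteness.

If $\mu$ occurs in $\bar v$, then $\mu+j\nu$ occurs in $\Delta^j\bar v$. All the components of $\Delta^j*v$ have height $|\lambda|+jm$. Hence $|\mu+j\nu|=|\lambda|+jm$. For large $j$, Lemma \ref{height} shows that the left hand side is $\langle q(\mu)-\rho,\gamma\rangle+jm$. This proves the second assertion.

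It follows, by Lemma \ref{height} again, that only the parameter $\lambda_j$ occurs in $\overline{F_{\lambda_j}}$. Conversely, if $\Delta^{-j}\bar v$ has parameter $\lambda_0$, then $\bar v$ has generalized character $\lambda_j$ under $Z$. So $v$ can be replaced by its component in $F_{\lambda_j}$.
\end{proof}

\begin{prop}\label{psi}
The module of nearby cycles of $F\boxtimes\mathcal O_{\C^*}$ on $\cK$ is $\Psi$. On $\Psi_\Delta$, the nilpotent part of $t\partial_t$ is the nilpotent part of $-\theta$.
\end{prop}
\begin{proof}
Over the chart attached to $\Delta$, our module is $F[\Delta^{-1}][t^{\pm1}]$. Let $\tau$ be the field $t\partial_t$ of the product $K\times\C^*$. The field $t\partial_t$ of the chart is $\delta=\tau-\theta$. Put
$$\widetilde V^s=\bigoplus_{n\in\Z}F[\Delta^{-1}]_{\leq n-s}\,t^n .$$
This is an exhaustive filtration by $V^0D$-modules, with $t\widetilde V^s=\widetilde V^{s+1}$. By Lemma \ref{expo}, $\delta$ acts locally finitely on $\gr^s_{\widetilde V}$, and its eigenvalues $a$ satisfy $q(a)=s$. We show that $\widetilde V$ is the Kashiwara--Malgrange filtration $V$. We index both by the same group $\frac1e\Z$.

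Let $v\in F_\lambda$, and suppose that $v\in V^s$ with $s<-|\lambda|$. By Lemma \ref{local}, $Z$ acts on $\gr_V^s$ through $Z_L$. So the parameters which occur in the class of $v$ lie in $W\lambda$. As $\tau v=0$, the eigenvalues of $\delta$ which occur in this class have the form $a=-\langle w\lambda-\rho,\gamma\rangle$. They satisfy $q(a)\geq-|\lambda|>s$. So the class is zero. It follows that $F_\lambda\subset V^{-|\lambda|}$. Since $\Delta t^m$ is a unit on the chart, we obtain $\widetilde V^s\subset V^s$ for all $s$.

Conversely, the $V^s$ are finitely generated and both filtrations are periodic. So there is $b\geq0$ in $\frac1e\Z$ such that $V^s\subset\widetilde V^{s-b}$ for all $s$. If $b>0$, the induced maps $\gr_V^s\to\gr^{s-b}_{\widetilde V}$ vanish, because $\delta$ has no common eigenvalue on the two sides. Then $b$ can be replaced by $b-\frac1e$. Hence $V=\widetilde V$.

Thus, on every chart, $V^s$ is the localization of the same $R$-module $\bigoplus_nF_{\leq n-s}t^n$. The sum of the $\gr_V^s$ for $0\leq s<1$ is therefore $\Psi$. On the coefficient of $t^n$, the field $\delta$ acts by $n-\theta$.
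\end{proof}

Let $N_\Psi$ be the endomorphism of the $D_H$-module $\Psi$ given on $\Psi_\Delta$ by the nilpotent part of $\frac2c\theta$. By Proposition \ref{psi} and Theorem \ref{mochi}, $\Psi$ has finite length and the monodromy filtration of $N_\Psi$ has semisimple layers. Put $N=C-C(\lambda_0)$. The next lemma is the reason for our choice of $\gamma$.

\begin{lemm}\label{casimir}
For $v\in F_{\lambda_0}$ we have $\overline{Nv}=N_\Psi\bar v$.
\end{lemm}
\begin{proof}
The algebras $Z$ and $Z_L$ have the same completion $\C[[x]]^{W_L}$ at $\lambda_0$. By Lemma \ref{expo}, the map $F_{\lambda_0}\to(\Psi_\Delta)_{\lambda_0}$ is linear over this ring. In it we have
$$N=2(q(\lambda_0),x)+P(x),\qquad P(x)=(x,x)+2(\lambda_0-q(\lambda_0),x).$$
If $w\in W'_{\lambda_0}$, then $q$ fixes $w\lambda_0-\lambda_0$, so $w$ fixes $\lambda_0-q(\lambda_0)$. Thus $P$ is invariant under $W'_{\lambda_0}$, and it kills $F_{\lambda_0}$ by Lemma \ref{support}. By \eqref{gamma}, the remaining term is $\frac2c(\theta-\theta(\lambda_0))$.
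\end{proof}

\subsubsection{Comparison of submodules}

For a $D_H$-submodule $\Psi'\subset\Psi$, define a $B$-submodule of $F_{\lambda_0}$ by
$$\pi(\Psi')=\{v\in F_{\lambda_0}:\bar v\text{ is a section of }\Psi'\}.$$

\begin{prop}\label{lattice}
The map $\pi$ preserves sums and intersections. It sends $\ker N_\Psi^k$ to $\ker N^k$ and $\im N_\Psi^k$ to $\im N^k$. Every $B$-submodule $S\subset F_{\lambda_0}$ is equal to $\pi(\mathcal O_H\bar S)$.
\end{prop}
\begin{proof}
Put $\Loc_\Delta(S)=\bigcup_j\Delta^{-j}\overline{S_j}\subset\Psi_\Delta$, and define $\Loc_{\Delta'}(S)$ in the same way. This construction preserves sums. By Lemma \ref{casimir}, it satisfies $\Loc_\Delta(NS)=N_\Psi\Loc_\Delta(S)$. We prove two claims.

(a) \emph{If $v\in F_{\lambda_0}$ and $\bar v\in\Loc_{\Delta'}(S)$ for all $\Delta'$, then $v\in S$.} Indeed, there is $i$ such that $\Delta'^{\,i}*v\in S_i$ for all $\Delta'$. The monomials of degree $j$ in the $\Delta'$ span $O_{j\nu}$. For large $j$, each of them is divisible by some $\Delta'^{\,i}$. So $O_{j\nu}*v\subset S_j$, and Lemma \ref{transl}(1) applies.

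(b) \emph{We have $(\Psi'_\Delta)_{\lambda_0}=\Loc_\Delta(\pi\Psi')$.} The inclusion $\supset$ is clear. By Lemma \ref{expo}, an element of the left hand side has the form $\Delta^{-j}\bar v$ with $v\in F_{\lambda_j}$. The image of $\bar v$ in $\Psi/\Psi'$ vanishes on $H_\Delta$, so it is killed by a power of $\Delta$. After increasing $j$, we may assume that $\bar v$ is a section of $\Psi'$ over the whole of $H$. The elements of $F_{\lambda_j}$ with this property form a $B$-submodule. By Lemma \ref{transl}(1), it is equal to $S_j$ for some $S$. As $\Delta'^{\,j}\bar S\subset\overline{S_j}$ for all $\Delta'$, we have $S\subset\pi\Psi'$. This proves (b).

The map $\pi$ clearly preserves intersections. Taking the $\lambda_0$-component is exact and commutes with $N_\Psi$. So (a) and (b) show that $\pi$ preserves sums and that $\pi(\im N_\Psi^k)=\im N^k$. Claim (a) with $S=0$ says that $v\mapsto\bar v$ is injective on $F_{\lambda_0}$. Hence $\pi(\ker N_\Psi^k)=\ker N^k$.

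Finally, $\mathcal O_H\bar S$ is a $D_H$-submodule, because $D_H$ is generated by $\mathcal O_H$ and $B$. Let $v\in\pi(\mathcal O_H\bar S)$. For large $j$ and all $\Delta'$, the element $\Delta'^{\,j}*v$ of $F_{\lambda_j}$ lies in $(\gr O)*S$. Only the spaces $O_\kappa$ with $\langle\kappa,\gamma\rangle=jm$ contribute at this height. So $\Delta'^{\,j}*v\in S_j$ by Lemma \ref{transl}(2), and $v\in S$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD} when $\p$ is maximal]
A strictly increasing chain of submodules $S$ of $F_{\lambda_0}$ gives a strictly increasing chain of submodules $\mathcal O_H\bar S$ of $\Psi$. So $F_{\lambda_0}$ has finite length. By \eqref{mono}, we have $\pi(\cW_k\Psi)=\cW_kF_{\lambda_0}$.

Let $\cW_{k-1}F_{\lambda_0}\subset S\subset\cW_kF_{\lambda_0}$. Then $S=\pi(\Psi')$, where
$$\Psi'=(\mathcal O_H\bar S\cap\cW_k\Psi)+\cW_{k-1}\Psi .$$
The layers of $\Psi$ are semisimple. So there is $\Psi''$ with $\Psi'+\Psi''=\cW_k\Psi$ and $\Psi'\cap\Psi''=\cW_{k-1}\Psi$. Then $\pi(\Psi'')$ gives a complement of $S$ in the $k$-th layer of $F_{\lambda_0}$.
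\end{proof}

\subsection{The general case}\label{ssec:gen}

Let $F$ be any simple holonomic module, and let $Y$ be as in Lemma \ref{support}. Let $\KK$ be an algebraic closure of $\C(Y)$. As an abstract field it is isomorphic to $\C$. So Lemma \ref{fibre} and the results of section \ref{ssec:disc} hold over $\KK$. We indicate extension of scalars by a subscript $\KK$.

Let $\Omega$ be the set of $\KK$-points of $\td$ whose Zariski closure over $\C$ is one of the varieties $gY$. It is stable under $\widehat W$ and under $\operatorname{Aut}(\KK/\C)$. The latter group acts semilinearly on $F_\KK(\Omega)$, and commutes with $D\otimes\cD$.

Let $\lambda\in\Omega$. The kernel $\p$ of the evaluation $Z\to\KK$ at $\lambda$ is one of the $\p_g$, and we say that $\lambda$ lies over $\p$. Let $\Bbbk\subset\KK$ be the field of fractions of the image. Then $\KK$ is an algebraic closure of $\Bbbk$. It follows that $\operatorname{Aut}(\KK/\C)$ permutes transitively the points of $\Omega/W$ over $\p$.

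\begin{lemm}\label{descent}
We have $Z_\KK/J_\lambda=\KK\otimes_\Bbbk Z'$, where $Z'$ is a local quotient of $\Bbbk\otimes_\C Z$ with residue field $\Bbbk$. The natural map $Z_\p\to Z'$ is surjective.
\end{lemm}
\begin{proof}
The group $\operatorname{Gal}(\KK/\Bbbk)$ fixes the orbit $W\lambda$, so it preserves $J_\lambda$. This gives $Z'$ by Galois descent. The map $Z_\p\to Z'$ is surjective on residue fields, and $Z'$ is artinian. So it is enough to prove that $J_\lambda$ and $\p$ generate the maximal ideal of $Z_\KK$ at $\lambda$.

Let $Y'$ be the closure of $\lambda$ over $\C$. The map $Y'\to\operatorname{Spec}Z/\p$ is \'etale at the generic point. Hence the completion of $Z_\KK/\p Z_\KK$ at $\lambda$ is the completed local ring of $Y'_\KK$ at $\lambda$. For $w\in W'_\lambda$, the map $y\mapsto wy-y$ takes a value in $\Lambda$ at the generic point of $Y'$, so it is constant on $Y'$. Thus $Y'_\KK\subset\lambda+\mathfrak a$, where $\mathfrak a$ is the fixed space of $W'_\lambda$. The linear forms $x\mapsto(b,x)$, for $b\in\mathfrak a$, belong to the completion of $J_\lambda$. They contain a system of coordinates on $\lambda+\mathfrak a$. So they generate the maximal ideal of $Y'_\KK$ at $\lambda$.
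\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
By Lemma \ref{descent}, for $\lambda$ over $\p$ we have
$$F_\KK(\lambda)=\KK\otimes_\Bbbk(Z'\otimes_ZF),$$
and $Z'\otimes_ZF$ is the quotient of $F_\p$ by the action of a proper ideal of $Z_\p$. Let $F^{(\p)}\subset F$ consist of the elements killed by a power of $\p$. By Lemma \ref{support}, its localization at $\p$ is $F_\p$, and $\p^{d+1}F_\p=0$. In particular $F_\KK(\lambda)\neq0$ when $\p$ is an associated prime.

We first show that $F_\KK(\Omega)$ is semisimple. By Lemma \ref{fibre}, its socle $\Soc=\bigoplus\Soc_\lambda$ is non zero. It is stable under $\operatorname{Aut}(\KK/\C)$. Choose $\lambda$ with $\Soc_\lambda\neq0$, lying over a prime $\p'$. By Galois descent, and after clearing a denominator, we find a non zero $v\in F^{(\p')}$ such that $\iota(v)_\lambda\in\Soc_\lambda$. The components of $\iota(v)$ over $\p'$ are conjugates of this one. Its other components vanish, because $\p'$ is contained in no other $\p_g$. So $\iota(v)\in\prod\Soc_\mu$. This product is stable under $D\otimes\cD$, by the description of the action in Lemma \ref{fibre}. Since $F$ is simple, such elements $v$ generate it, and $\iota(F)\subset\prod\Soc_\mu$. But $\iota(F)$ spans each $F_\KK(\mu)$ over $\KK$. Therefore $\Soc=F_\KK(\Omega)$.

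Now let $\p$ be an associated prime, and let $\lambda$ lie over $\p$. If a non zero $v\in F^{(\p)}$ had $\iota(v)_\lambda=0$, the same argument would give $\iota(F)=0$, which is false. So $F_\p\to Z'\otimes_ZF$ is bijective, and
$$F_\KK(\lambda)=\KK\otimes_\Bbbk F_\p .$$
The element $C-C(\lambda)$ lies in the maximal ideal of $Z'$. Lift it to $N\in\p Z_\p$. The simple summands of $F_\KK(\Omega)$ are holonomic, and $Z_\KK$ acts locally finitely on them. By the discrete case, the layers of $N$ on $F_\p$ become semisimple after extension of scalars from $\Bbbk$ to $\KK$.

Let $S$ be a $B_\p$-submodule of a layer. It is a $\Bbbk$-subspace, by Lemma \ref{descent}. Take an equivariant projection onto $\KK\otimes_\Bbbk S$, and compose it with a $\Bbbk$-linear retraction $\KK\to\Bbbk$. We obtain an equivariant projection of the layer onto $S$. So the layer is semisimple.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

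Write $M=\Gamma(\mathcal M)$, where $\mathcal M$ is simple holonomic and the parameter of $\cD$ is dominant. Let $F$ be the inverse image of $\mathcal O_K\boxtimes\mathcal M$ under the automorphism $(x,y)\mapsto(x,xy)$ of $K\times X$. It is a simple holonomic module. The space $\Gamma(F)=O\otimes M$ consists of the regular functions $f:K\to M$. For $\xi\in\g$ and $\eta\in\kk$, the actions are
\begin{align*}
(\xi f)(x)&=(\Ad(x)\xi)\cdot f(x),\\
(\ell(\eta)f)(x)&=(\ell_0(\eta)f)(x)+\eta\cdot f(x),\\
(r(\eta)f)(x)&=(r_0(\eta)f)(x)-(\Ad(x)\eta)\cdot f(x),
\end{align*}
where $\ell_0$ and $r_0$ are the derivatives of the translations on $O$. So the operators $r(\eta)+\eta$ integrate to the action of $K$ by right translations. Its invariants are the constant functions. They form a copy of $M$, on which $\ell(\U(\kk))$ and $\U(\g)^K$ act in the given way.

From now on we let $Z$ act on $F$ through $\ell$. The associated primes of $M$ are associated primes of $F$. So (1) follows from Lemma \ref{support}, as does the direct sum decomposition in (3).

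The functor $S\mapsto\Gamma(S)^K$ is exact on subquotients of $F_\p$, commutes with direct sums, and sends $F_\p$ to $M_\p$. It therefore respects the monodromy filtration of $N$. By Theorem \ref{mainD}, it remains to check that it sends a simple $B_\p$-module $S$ to zero or to a simple $A_\p$-module.

Let $S'$ be a non zero $B_\p\otimes\U(\g)$-submodule of $\Gamma(S)$. The map $\cD\otimes_{\U(\g)}S'\to S$ is non zero, hence surjective. Applying $\Gamma$ gives $S'=\Gamma(S)$. Now let $y\in\Gamma(S)^K$ be non zero. Since $r(\eta)y=-\eta y$, we get
$$\Gamma(S)=\ell(\U(\kk))_\p\,\U(\g)\,y .$$
Projecting to the $K$-invariants gives $\Gamma(S)^K=A_\p\,y$, as required.

The bound on the Loewy length follows from $N^{d+1}M_\p=0$. If $\p M_\p=0$, there is only one layer, and $M_\p$ is semisimple. Conversely, $\p$ is central and acts nilpotently, so it kills every simple submodule of $M_\p$. \qed

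\section{Complete reducibility}

\subsection{Discrete restrictions}

Following Kobayashi \cite{Ko98}, we say that the restriction of $M$ to $\kk$ is \emph{discretely decomposable} if $M$ is a union of $\kk$-submodules of finite length.

\begin{coro}\label{discrete}
Let $M$ be a simple holonomic $\g$-module whose restriction to $\kk$ is discretely decomposable. Each layer of the monodromy filtration of the nilpotent part of $C$ has the form
$$\cW_kM/\cW_{k-1}M=\bigoplus_SS\otimes\Theta_k(S),$$
where $S$ runs over the simple $\kk$-modules and $\Theta_k(S)$ is a semisimple $\U(\g)^K$-module of finite length. We have $\Theta_k(S)\cong\Theta_{-k}(S)$, and $\Theta_k(S)=0$ for $|k|>d$. Moreover the following are equivalent:
\begin{enumerate}
\item $M$ is completely reducible under $\kk$;
\item $M$ is completely reducible under $\U(\kk)\otimes\U(\g)^K$;
\item $C$ is diagonalizable on $M$.
\end{enumerate}
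They hold if no simple $\kk$-module has composition multiplicity greater than one in $M$.
\end{coro}
\begin{proof}
The algebra $Z$ acts locally finitely, so Theorem \ref{main}(3) applies. A simple $A$-subquotient of $M$ contains a simple $\kk$-module $S$, and is the sum of the images of $S$ under $\U(\g)^K$. Since $\operatorname{End}_\kk(S)=\C$, it has the form $S\otimes\Theta$ with $\Theta$ simple. This gives the description of the layers, and the implications $(3)\Rightarrow(2)\Rightarrow(1)$. Schur's lemma gives $(1)\Rightarrow(3)$. For the last assertion, a nilpotent endomorphism of a multiplicity free module of finite length is zero.
\end{proof}

We now come back to Problem $\mathcal P(\lv)$. Let $\lv\supset\h$ be a Levi subalgebra, or more generally a reductive subalgebra containing $\h$. Let $R^+$ be a system of positive roots of $\lv$, and choose root vectors with $(X_\alpha,X_{-\alpha})=1$.

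\begin{coro}\label{levi}
A simple weight $\g$-module $M$ is a direct sum of simple highest weight $\lv$-modules with respect to $R^+$ if and only if the following two conditions hold:
\begin{enumerate}
\item $X_\alpha$ is locally nilpotent on $M$ for every $\alpha\in R^+$;
\item $\sum_{\alpha\in R^+}X_{-\alpha}X_\alpha$ is diagonalizable on every weight space of $M$.
\end{enumerate}
\end{coro}
\begin{proof}
The module $M$ is holonomic by Lemma \ref{weight}. Its finitely generated $\lv$-submodules are weight modules, so they have finite length by \cite[Theorem 4.21]{Fe}. On a weight space, $C$ differs from $2\sum X_{-\alpha}X_\alpha$ by a scalar. By Corollary \ref{discrete}, condition (2) is equivalent to complete reducibility. Condition (1) then says exactly that the simple summands are highest weight modules.
\end{proof}

\subsection{Unitary modules and dual pairs}

In the next statement the spectrum may be continuous.

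\begin{coro}\label{unitary}
Let $M$ be a simple holonomic $\g$-module with a positive definite Hermitian form invariant under a real form of $\kk$. Then $M_\p$ is a semisimple $A_\p$-module for every associated prime $\p$.
\end{coro}
\begin{proof}
Each $z\in Z$ has an adjoint $z^*\in Z$, which commutes with $z$. If $z^2v=0$, then $\|z^*zv\|=\|z^2v\|=0$, and so $\|zv\|^2=\langle z^*zv,v\rangle=0$. Thus the annihilator in $Z$ of every vector is a radical ideal. Since $\p^{d+1}M_\p=0$, we get $\p M_\p=0$.
\end{proof}

This applies to the Harish-Chandra module of any irreducible unitary representation of a connected real form of $G$, and to any $K$ defined over $\mathbb R$.

\begin{rema}
Let $(\mathfrak a,\mathfrak b)$ be a dual pair of algebraic reductive subalgebras of $\g$. The results above apply to $\kk=\mathfrak a+\mathfrak b$ and to $\kk=\mathfrak a$. Suppose in particular that $(K,K')$ is a reductive dual pair in $Sp_{2n}$ with $K$ connected, and that $\U(\g)$ acts on $M$ through its image in the Weyl algebra. By \cite{Ho}, the $K$-invariants of the Weyl algebra are generated by $\kk'$. So $A$ can be replaced by $\U(\kk\oplus\kk')$ in Theorem \ref{main}. This covers the Weil representation and the modules $M(a)$ of degree $1$ considered in \cite{To}.
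\end{rema}

\subsection{Sharpness}

Let $\kk$ be semisimple, embedded diagonally in $\g=\kk\oplus\kk$.

The bound $2d+1$ is attained. Indeed, the tensor product of $E_\rho$ with the simple Verma module of highest weight $-\rho$ has the projective cover of a regular integral antidominant simple module as a direct summand. This projective module has Loewy length $2d+1$ \cite{Ir}.

The assumption of holonomicity cannot be dropped. For $\kk=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, Stafford \cite{St} constructed a simple module $S$ and a finite dimensional module $E$, which we may take to be simple, such that $M=E\otimes S$ has infinite length over $\kk$. The module $M$ is noetherian over $\kk$, and $\U(\g)^K$ acts on it through a finite dimensional algebra. A finite filtration with semisimple layers over $A$ would therefore force $M$ to have finite length over $\kk$.

\appendix

\section{The case $\g=A_2$}

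The classification of the simple objects of the categories $\mathcal O_{\Phi,\theta}$ stated in \cite{To} omits modules which satisfy Corollary \ref{levi}. The proof of Lemma 4.6 there uses that a cyclic semisimple module is simple, which is not true. Here is an example.

Let $\g=\mathfrak{sl}_3$, with simple roots $\alpha$ and $\beta$, and let $\theta=\{\beta\}$. Fix a simple cuspidal module over the $\mathfrak{sl}_2$ attached to $\alpha$. Extend it to the Levi subalgebra so that the eigenvalues of $H_\beta$ are not integers. This excludes only countably many values of one complex parameter. Let $M$ be the simple quotient of the parabolically induced module.

The vectors $X_{\pm\alpha}$ are not locally nilpotent on $M$, so they act injectively. The vector $X_\beta$ is locally nilpotent and $H_\beta$ has no integer eigenvalue. So $M$ is a direct sum of simple Verma modules over the Levi subalgebra attached to $\beta$. Thus $M$ belongs to $\mathcal O_{\Phi,\theta}$, whereas the list in \cite{To} allows at most two values of the parameter.

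\end{document}
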